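\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{L}}
\newcommand{\base}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Lyapunov exponents and escape from several disjoint sets]{Lyapunov exponents and escape rates from several disjoint metastable sets in random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Froyland and Stancevic showed that one slowly decaying function of a Perron-Frobenius cocycle yields two disjoint sets with slow escape. We extend this to any number of sets. If a Markov operator cocycle contracts a $k$-dimensional volume at exponential rate $\Lambda=|\lambda_1+\dots+\lambda_k|$, then there are $k$ disjoint time-dependent sets whose escape rates sum to at most $Ck^{32}\Lambda$, with $C$ absolute. No reversibility, mixing or spectral gap is assumed. At the cost of logarithmic factors in $\Lambda$, the sets may be described on finite time intervals by linear inequalities in pushed-forward functions. For random shifts of finite type we obtain $k$ disjoint subshifts of large entropy.
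\end{abstract}
\maketitle

\section{Introduction}

A \emph{metastable set} is a region of state space which trajectories are slow to leave. Such regions are commonly detected from eigenvalues of a transfer operator that lie near the unit circle \cite{DJ}. When the dynamics is random or time-dependent the regions move, and eigenvalues and eigenfunctions give way to the Lyapunov exponents and Oseledets spaces of an operator cocycle \cite{FLQ1,FLQ2}.

Froyland and Stancevic \cite[Theorem 2.7]{FS}, extending their autonomous result \cite{FS10}, turned this principle into an inequality. If a bounded function $f$ has Lyapunov exponent $\lambda<0$, then the two moving sets on which its push-forwards are positive and negative have escape rates at most $|\lambda|$. They also split a uniformly aperiodic random shift into two subshifts of large entropy. Versions of the escape rate bound for driven diffusions appear in \cite{FK,CEK}.

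These results produce two sets, however many exponents lie near zero. The sign sets of different functions overlap, and intersecting them destroys the positivity argument on which the bound rests. For a single \emph{reversible} Markov chain much more is known. Answering a question of Miclo \cite{Mi}, Lee, Oveis Gharan and Trevisan \cite{LOT} found $k$ disjoint sets whose Dirichlet eigenvalues are at most a polynomial in $k$ times the $k$th eigenvalue of the Laplacian. Li \cite{Li} recently obtained the sharp form of the corresponding conductance inequality. These proofs use Rayleigh quotients, which do not control escape for non-reversible or time-dependent dynamics. For finite inhomogeneous chains, the decomposition-separation theorem of Blackwell, Cohn and Sonin \cite{So} gives disjoint moving sets that eventually trap trajectories, but it does not treat positive escape rates. We know of no earlier bound for three or more sets in terms of Lyapunov exponents.

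The aim of this paper is to show that \emph{$k$ slowly decaying directions force $k$ disjoint sets with slow escape}.

In Section \ref{sec:general} we prove this for an arbitrary cocycle of Markov operators on a non-atomic space, with a bound that is linear in the exponents and polynomial in $k$. The main step is an inequality for products of nonnegative matrices. The Lindstr\"om-Gessel-Viennot lemma \cite{Lin,GV} shows that a nonzero determinant forces $k$ disjoint paths through the associated network. We show that a large determinant forces $k$ disjoint \emph{regions}, each carrying a large weight of paths, with constants independent of the size and length of the network. The proof uses a density theorem of Fox, Pach and Suk \cite{FPS}.

In Section \ref{sec:oseledets} we apply the result to Oseledets spaces. For maps without noise it is the form of the sets that matters (Remark \ref{rem:maps}). We therefore prove a second theorem in which, as in \cite{FS}, the sets are sign sets of pushed-forward functions, now with occasional restarts. This costs logarithmic factors, which we have not been able to remove.

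In Section \ref{sec:shifts} we split a random shift of finite type into $k$ subshifts with disjoint alphabets and large entropy, with no aperiodicity assumption.

We do not improve the constant of \cite{FS} for two sets, nor the constants of \cite{LOT,Li} for reversible chains. Our constant is surely not optimal, but Example \ref{ex:cube} shows that it must grow with $k$.

\section{A bound on escape from $k$ sets for a general cocycle}\label{sec:general}

Throughout, $k\ge2$, $[k]=\{1,\dots,k\}$, and $C,C_1,\dots$ are absolute constants. Let $(\Omega,\mathcal F,\mathbb P,\base)$ be a base dynamical system and $(X,\mathcal B,m)$ a probability space. For each $\omega$ let $\p_\omega$ be a \emph{Markov operator}, that is, a positive linear operator on $L^1(m)$ which preserves integrals. Examples are the Perron-Frobenius operators of nonsingular maps, with or without added noise. Fix $\omega^*\in\Omega$ and write
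\[
L_n=\p_{\base^n\omega^*},\qquad L_{s,t}=L_{t-1}\cdots L_s .
\]
An \emph{orbit set} is a sequence $A=(A(n))_{n\ge0}$ in $\mathcal B$. For aperiodic $\omega^*$ this is the notion used in \cite{FS}, with $A(n)$ the fibre over $\base^n\omega^*$. Orbit sets are \emph{disjoint} if their fibres are pairwise disjoint at every time.

\subsection{Relating joint escape to decay of volume}

\begin{definition}
The \emph{survival probability} of an orbit set $A$ is
\[
p_n(A)=\int \one_{A(n)}L_{n-1}\one_{A(n-1)}\cdots L_0\one_{A(0)}\,dm ,
\]
and its \emph{escape rate} is $E(A)=-\limsup_n\frac1n\log p_n(A)$. The \emph{joint escape rate} of $A_1,\dots,A_k$ is
\[
E(A_1,\dots,A_k)=-\limsup_{n\to\infty}\frac1n\sum_{j=1}^k\log p_n(A_j).
\]
\end{definition}

For maps, $E(A)$ is the escape rate of \cite{FS}. Clearly $\sum_jE(A_j)\le E(A_1,\dots,A_k)$. Bounding the joint rate is the stronger requirement, since it prevents the sets from taking turns at being large.

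\begin{definition}
For $f=(f_1,\dots,f_k)$ in $L^1$ put
\[
\vol(f)=\sup_{0\le u_1,\dots,u_k\le1}\Bigl|\det\Bigl[\int f_iu_j\,dm\Bigr]\Bigr|,\qquad
\Lambda(f)=-\limsup_{n\to\infty}\frac1n\log\vol(L_{0,n}f).
\]
\end{definition}

If $\int g\,dm=0$, then $\frac12\|L_{0,n}g\|_1\le\vol(L_{0,n}\one,L_{0,n}g)\le\|L_{0,n}g\|_1$. So $\Lambda(\one,g)$ is the quantity $-\lambda(\omega^*,g)$ in the theorem of \cite{FS}.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $\Gamma_k\le Ck^{32}$, depending only on $k$, with the following property. Let $m$ be non-atomic and let $f_1,\dots,f_k\in L^\infty$ satisfy $\Lambda(f)<\infty$. Then there are orbit sets $A_1,\dots,A_k$, whose fibres partition $X$, such that
\[
\sum_{j=1}^kE(A_j)\le E(A_1,\dots,A_k)\le\Gamma_k\,\Lambda(f).
\]
\end{theorem}

We first prove a finite version, and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}.

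\subsection{Disjoint routes through a layered network}

A \emph{network} of length $T\ge1$ consists of finite sets $X_0,\dots,X_T$, with $X_0=X_T=[k]$, and nonnegative matrices $P_t$ indexed by $X_{t-1}\times X_t$. A path $(x_0,\dots,x_T)$ has weight $\prod_tP_t(x_{t-1},x_t)$. Put $M=P_1\cdots P_T$.

A \emph{linkage} consists of a permutation $\rho$ of $[k]$ and, for each $0<t<T$, disjoint sets $A_1(t),\dots,A_k(t)\subseteq X_t$. Its weight is $\prod_jw_j$, where $w_j$ is the total weight of the paths from $j$ to $\rho(j)$ with $x_t\in A_j(t)$ for all $0<t<T$. Let $\Theta$ be the largest weight of a linkage. Clearly $\Theta\le\per M$, the permanent of $M$.

\begin{theorem}\label{thm:network}
There is $1\le\Gamma_k\le Ck^{32}$ such that every network with $\det M\ne0$ satisfies
\[
\Theta\ge \per M\cdot\Bigl(\frac{|\det M|}{e\,\per M}\Bigr)^{\Gamma_k}.
\]
\end{theorem}

The proof rests on a dichotomy. If the $k$ routes hardly overlap at each single time, they can be separated at bounded cost. If they overlap at some time, then cutting the network there improves the ratio of determinant to permanent by a definite amount, and this gain pays for the cut.

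For $x\in X_t$ let $F_i(x)$ be the total weight of paths from $i\in X_0$ to $x$, and $U_j(x)$ the total weight of paths from $x$ to $j\in X_T$. Thus $M_{ij}=\sum_{x\in X_t}F_i(x)U_j(x)$ for every $t$. Define the \emph{overlap}
\[
h_t(i,j)=\sum_{x\in X_t}\bigl(F_iU_iF_jU_j\bigr)^{1/2}(x),
\]
and put $K=12k^3$.

\begin{lemma}\label{lem:apart}
Suppose that $M_{jj}=1$ for all $j$, and that $M_{ij}M_{ji}\le4k^2$ and $h_t(i,j)\le K^{-3}$ for all $i\ne j$ and $0<t<T$. Then $\Theta\ge\frac12(2K)^{-k^2}$.
\end{lemma}

\begin{proof}
The weights of the paths from $i$ to $i$ form a probability measure $Q_i$. Under $Q_i$ the path is a Markov chain and $x_t$ has law $F_iU_i$. The forward transition probabilities are $P_{t+1}(x,x')U_i(x')/U_i(x)$, and the backward ones are $F_i(x)P_{t+1}(x,x')/F_i(x')$. For $i\neq j$ choose $c_{ij}>0$ with $c_{ij}c_{ji}=1$ and $c_{ij}M_{ij}\le2k$, and set
\[
\phi_{ij}=c_{ji}F_j/F_i,\qquad\psi_{ij}=c_{ij}U_j/U_i .
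\]
Under $Q_i$, the process $\psi_{ij}(x_t)$ is a nonnegative supermartingale, and $\phi_{ij}(x_t)$ is one in reversed time. Each starts from a value at most $2k$.

Sample $k$ independent paths, the $i$th from $Q_i$, and evaluate $\phi_{ij},\psi_{ij}$ along the $i$th path. Let $\sigma_{ij}$ be the first $t\in(0,T)$ with $\phi_{ij}>1/K$, or $T$ if there is none. Let $\tau_{ij}$ be the last $t\in(0,T)$ with $\psi_{ij}>1/K$, or $0$ if there is none. We claim that for each fixed $t$
\begin{equation}\label{eq:short}
Q_i(\sigma_{ij}\le t\le\tau_{ij})\le3/K .
\end{equation}
The event is empty unless $0<t<T$. Conditioning on $x_t$ and using the maximal inequality, the event $\{\sigma_{ij}\le t,\ \phi_{ij}(x_t)\le K^{-2}\}$ has probability at most $1/K$. So does $\{\tau_{ij}\ge t,\ \psi_{ij}(x_t)\le K^{-2}\}$. In the remaining case $(\phi_{ij}\psi_{ij})^{1/2}(x_t)>K^{-2}$. This variable has mean $h_t(i,j)\le K^{-3}$, so Markov's inequality gives \eqref{eq:short}.

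Let $G_{ij}$ consist of the quantiles $\min\{t:Q_i(\sigma_{ij}\le t)\ge a/K\}$ for $a=1,\dots,K$. Any interval of times that misses $G_{ij}$ contains $\sigma_{ij}$ with probability at most $1/K$. Call a pair $\{i,j\}$ \emph{good} if
\begin{itemize}
\item[(a)] $\phi_{ij},\psi_{ij},\phi_{ji},\psi_{ji}<K$ at all times, and
\item[(b)] for one of its two orderings there is $t\in G_{ji}$ with $\tau_{ij}<t\le\sigma_{ji}$.
\end{itemize}
Condition (a) fails with probability at most $8k/K$. For (b), suppose first that $\sigma_{ji}\le\tau_{ij}$ and $\sigma_{ij}\le\tau_{ji}$. Then $\sigma_{ij}\in[\sigma_{ji},\tau_{ji}]$ or $\sigma_{ji}\in[\sigma_{ij},\tau_{ij}]$, according to which $\sigma$ is larger. By independence and \eqref{eq:short} this has probability at most $6/K$. Next, given $\tau_{ij}$, the probability that $(\tau_{ij},\sigma_{ji}]$ is nonempty and misses $G_{ji}$ is at most $1/K$, and likewise with $i,j$ exchanged. So a pair fails to be good with probability at most $(8k+8)/K\le12k/K$, and all pairs are good with probability at least $1/2$.

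For each pair there are at most $2K$ choices of ordering and time in (b). Hence we may fix these choices so that, with probability at least $\frac12(2K)^{-k^2}$, all pairs are good with the fixed choices. For a pair with ordering $(i,j)$ and time $t$, divide each layer $X_n$ between $i$ and $j$ as follows. If $n<t$, give $j$ the set $\{KF_i\le c_{ji}F_j\}$ and give $i$ its complement. If $n\ge t$, give $i$ the set $\{Kc_{ij}U_j\le U_i\}$ and give $j$ its complement. By (b) the owner of the named set stays in it, and by (a) the other path stays out of it.

Let $A_j(n)$ be the intersection of the $k-1$ sets given to $j$. These sets are disjoint. With $\rho=\mathrm{id}$, the weight of this linkage is the probability that every path stays in its own sets.
\end{proof}

Now assume $\det M\neq0$ and fix a time $0<t<T$. For $\x=(x_1,\dots,x_k)\in X_t^k$ let $a(\x)$ and $\bar a(\x)$ be the determinant and permanent of $[F_i(x_l)]$. Let $b(\x)$ and $\bar b(\x)$ be those of $[U_j(x_l)]$. Expanding over pairs of permutations gives
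\begin{equation}\label{eq:CB}
\sum_\x ab=k!\det M,\qquad\sum_\x\bar a\bar b=k!\per M .
\end{equation}
So $\pi=\bar a\bar b/(k!\per M)$ is a probability measure on $X_t^k$, and
\[
R=\frac{ab}{\bar a\bar b}\cdot\frac{\per M}{\det M}
\]
has $\pi$-mean one. Let $M^{ij}$ be $M$ with rows and columns $i,j$ deleted; an empty permanent equals one.

\begin{lemma}\label{lem:overlap}
For $i\ne j$ one has
$\displaystyle\int|R-1|\,d\pi\ge\frac{h_t(i,j)^2}{2k^6}\cdot\frac{\per M^{ij}}{\per M}$.
\end{lemma}

\begin{proof}
We may take $\{i,j\}=\{1,2\}$ and $h=h_t(1,2)>0$. Put $H=ab/\det M-\bar a\bar b/\per M$, so that $\int|R-1|\,d\pi=\sum|H|/k!$. Fix $z=(x_3,\dots,x_k)$. The kernel $H(x,x',z)$ is linear in $F(x)\otimes U(x)\in\R^{k^2}$, so it has rank at most $k^2$.

On the diagonal $x=x'$ the determinant $a$ vanishes. Keeping only some terms of the two permanents, we get
\[
|H(x,x,z)|\ge\nu(x)^2c(z),
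\]
where $\nu=(F_1U_1F_2U_2)^{1/2}$ and
\[
c(z)=\frac{\per[F_r(x_l)]_{r,l\ge3}\,\per[U_r(x_l)]_{r,l\ge3}}{\per M}.
\]
Let $n=k^2+1$ and draw $y_1,\dots,y_n$ independently with law $\nu/h$. The $n\times n$ matrix with entries $H(y_r,y_l,z)/(\nu(y_r)\nu(y_l))$ is singular, so it is not strictly diagonally dominant. Therefore the absolute values of its off-diagonal entries sum to at least $c(z)$. Taking expectations,
\[
n(n-1)h^{-2}\sum_{x,x'}|H(x,x',z)|\ge c(z).
\]
Sum over $z$. As in \eqref{eq:CB}, $\sum_zc(z)=(k-2)!\per M^{12}/\per M$. Since $n(n-1)k(k-1)\le2k^6$, the lemma follows.
\end{proof}

We use the following result of Fox, Pach and Suk \cite[Corollary 1.2]{FPS}. Let $Y_1,\dots,Y_k\subset\R^d$ be finite. Let $S\subseteq\prod_lY_l$ be defined by a Boolean combination of $r$ polynomial inequalities, each of degree at most one in each of the $k$ points. If $|S|\ge\eps\prod_l|Y_l|$, then $S$ contains a product $\prod_lY'_l$ with
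\[
|Y'_l|\ge\eps^{d+1}\,2^{-20kd\log(d+1)}\,r^{-d}\,|Y_l|.
\]

\begin{lemma}\label{lem:box}
Let $S\subseteq X_t^k$ be defined by four strict or non-strict inequalities, each multilinear in the vectors $(F(x_l),U(x_l))\in\R^{2k}$. For any product probability measure $\mu$ with $\mu(S)>0$, the set $S$ contains a product $B_1\times\dots\times B_k$ of measure at least $\mu(S)^{3k^2}e^{-Ck^4}$.
\end{lemma}

\begin{proof}
If the marginals of $\mu$ are rational, repeat each point in proportion to its mass and distinguish the copies by one extra coordinate. Apply the quoted result with $d=2k+1$ and $r=4$. The general case follows by approximation, since $X_t$ has finitely many subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:network}]
Put $\kappa=\log(\per M/|\det M|)\ge0$ and
\[
\theta=\frac{K^{-6}}{128k^{10}},\qquad c_0=\log\bigl(8\,k!\,(2K)^{k^2}\bigr),\qquad\chi(x)=c_0+D\bigl(2x-\log(1+x)\bigr),
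\]
with $D>0$ to be chosen. We show by induction on $T$ that $\Theta\ge e^{-\chi(\kappa)}\per M$.

\emph{Normalisation.} Choose a permutation $\rho$ with probability $w(\rho)/\per M$, where $w(\rho)=\prod_iM_{i\rho(i)}$. Consider three conditions:
\begin{itemize}
\item[(i)] $w(\rho)\ge\per M/(4\,k!)$;
\item[(ii)] $w(\rho\circ(ij))\le4k^2w(\rho)$ for all $i<j$;
\item[(iii)] for all $i<j$, the value taken by $(\rho(i),\rho(j))$ has probability at least $1/(4k^4)$.
\end{itemize}
By counting and Markov's inequality, they fail with probability at most $1/4$, $1/8$ and $1/8$ respectively. Fix $\rho$ satisfying all three. Relabelling $X_T$ and rescaling the columns of $P_T$ multiplies $\Theta$, $\per M$ and $|\det M|$ by a common factor. So we may assume that $\rho=\mathrm{id}$ and $M_{jj}=1$. Then
\[
\per M\le4\,k!,\qquad M_{ij}M_{ji}\le4k^2,\qquad\per M^{ij}\ge\per M/(4k^4).
\]
If all overlaps are at most $K^{-3}$, Lemma \ref{lem:apart} gives $\Theta\ge e^{-c_0}\per M$. This covers $T=1$. Otherwise fix a time $0<t<T$ with a larger overlap. By Lemma \ref{lem:overlap}, and because $R$ has mean one, $\int(R-1)^+d\pi\ge8\theta$.

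\emph{Choosing a level.} Since $e^{3\theta}-1\le4\theta$, we have $\int_{\{R>e^{3\theta}\}}R\,d\pi\ge4\theta$. On this set, round $\log(\bar a/|a|)$ and $\log(\bar b/|b|)$ up to multiples $\alpha,\alpha'\ge0$ of $\theta$. Put
\[
g=\kappa-\alpha-\alpha',\qquad s=\min(\alpha,\alpha').
\]
Then $g\ge\log R-2\theta$, so $g\ge\theta$ and $R\le2e^g$. If $S_{\alpha\alpha'}$ denotes the part of the set with given rounded values, then $\sum e^g\pi(S_{\alpha\alpha'})\ge2\theta$. Over all pairs $(\alpha,\alpha')$ with $g\ge\theta$ we also have
\[
\sum e^{-g}(1+s)^{-2}\le2(1+\theta^{-1})\theta^{-1}\le4\theta^{-2}.
\]
So some pair has $\pi(S_{\alpha\alpha'})\ge\frac12\theta^3e^{-2g}(1+s)^{-2}$. Where $R>0$, the sign of $a$ determines that of $b$. Hence there are signs $\eps,\eps'$ such that the set
\[
S=\{\eps a\ge e^{-\alpha}\bar a>0,\ \ \eps'b\ge e^{-\alpha'}\bar b>0\}
\]
has $\pi(S)\ge\frac14\theta^3e^{-2g}(1+s)^{-2}$.

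\emph{Choosing a product set.} The function $\bar a\bar b$ is the sum of the $k!^2$ products $\prod_lF_{\xi(l)}(x_l)U_{\eta(l)}(x_l)$ over permutations $\xi,\eta$. One of these gives $S$ mass at least $\pi(S)\per M/k!$, and its total mass is at most $\per M$. Normalise it and apply Lemma \ref{lem:box}. As $\log(1/\theta)=O(\log k)$, we obtain $B_1\times\dots\times B_k\subseteq S$ with
\begin{equation}\label{eq:box}
\prod_l\sum_{x\in B_l}F_{\xi(l)}(x)U_{\eta(l)}(x)\ge\per M\cdot\exp\bigl(-C_1k^4(1+g+\log(1+s))\bigr).
\end{equation}
The $B_l$ are disjoint, because $a$ vanishes on tuples with a repeated entry.

\emph{Cutting.} Form a network of length $T-t$ from the layers after time $t$, with first matrix $P'(l,\cdot)=\sum_{x\in B_l}F_{\xi(l)}(x)P_{t+1}(x,\cdot)$. Its product is
\[
M'_{lj}=\sum_{x\in B_l}F_{\xi(l)}(x)U_j(x).
\]
By multilinearity, $\det M'$ and $\per M'$ are sums of $b$ and $\bar b$ over $\prod_lB_l\subseteq S$, with the same nonnegative coefficients. So $|\det M'|\ge e^{-\alpha'}\per M'$. Also $\per M'$ is at least the left side of \eqref{eq:box}. Since $\chi$ is increasing, induction gives a linkage with $\prod_lw'_l\ge e^{-\chi(\alpha')}\per M'$.

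For $x\in B_l$ let $V_l(x)$ be the weight of the paths from $x$ that follow the $l$th route of this linkage to its endpoint. Put $V_l=0$ off $B_l$. Form a network of length $t$ from the layers before time $t$, with last matrix $P''(\cdot,l)=\sum_xP_t(\cdot,x)V_l(x)$. Its product is $M''_{il}=\sum_xF_i(x)V_l(x)$. As before, $|\det M''|\ge e^{-\alpha}\per M''$. Moreover $\per M''\ge\prod_lM''_{\xi(l)l}=\prod_lw'_l$. Induction gives a linkage of weight at least $e^{-\chi(\alpha)}\per M''$.

Continue the route that ends at $l$ by the set $B_l$ at time $t$, and then by the $l$th route of the later linkage. This is a linkage of the original network with the same weight. Therefore
\begin{equation}\label{eq:cost}
\log(\per M/\Theta)\le\chi(\alpha)+\chi(\alpha')+C_1k^4\bigl(1+g+\log(1+s)\bigr).
\end{equation}

\emph{Closing the induction.} Put $y=\log\bigl(1+\alpha\alpha'/(1+\alpha+\alpha')\bigr)$. Considering $s\le1$ and $s\ge1$ separately gives $\log(1+s)\le y+\log3$. Since $\chi'\ge D$ and $\kappa=\alpha+\alpha'+g$,
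\[
\chi(\kappa)-\chi(\alpha)-\chi(\alpha')\ge D(g+y)-c_0 .
\]
Take $D=(c_0+4C_1k^4)/\theta$. As $g+y\ge\theta$, the right side is at least $C_1k^4(3+g+y)$. So \eqref{eq:cost} is at most $\chi(\kappa)$. Finally $\chi(\kappa)\le2D(1+\kappa)$, and $\Gamma_k=2D=O(k^{32})$.
\end{proof}

\subsection{From networks to cocycles}\label{sec:proof}

\begin{proposition}\label{prop:finite}
There is $c_k>0$, depending only on $k$, with the following property. If $\|f_i\|_\infty\le1$ for all $i$, then for every $N$ there are disjoint orbit sets with
\[
\prod_jp_N(A_j)\ge c_k\vol(L_{0,N}f)^{\Gamma_k}.
\]
\end{proposition}

\begin{proof}
We may assume $v=\vol(L_{0,N}f)>0$. By multilinearity there are $g_i\in\{f_i^+,f_i^-\}$ and $0\le u_j\le1$ with
\begin{equation}\label{eq:signs}
\Bigl|\det\Bigl[\int u_jL_{0,N}g_i\,dm\Bigr]\Bigr|\ge2^{-k-1}v .
\end{equation}
Fix $\eps>0$. Successively choose finite partitions $\mathcal P_0,\dots,\mathcal P_N$ of $X$ into sets of positive measure, with conditional expectations $\Pi_n$, such that $\|g_i-\Pi_0g_i\|_1\le\eps$ and
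\[
\|(I-\Pi_{n+1})L_n\varphi\|_1\le\eps\|\varphi\|_1\quad\text{for all $\mathcal P_n$-measurable }\varphi .
\]
This is possible because each step concerns a finite-dimensional subspace of $L^1$. Consider the network with layers $[k],\mathcal P_0,\dots,\mathcal P_N,[k]$ and matrices
\[
\int_Ig_i\,dm,\qquad\frac1{m(I)}\int_JL_n\one_I\,dm,\qquad\frac1{m(J)}\int_Ju_j\,dm .
\]
Let $A(n)$ be unions of cells of $\mathcal P_n$. The weight of the paths from $i$ to $j$ through these sets is
\[
\int u_j\one_{A(N)}\Pi_NL_{N-1}\cdots\one_{A(1)}\Pi_1L_0\one_{A(0)}\Pi_0g_i\,dm .
\]
Deleting the $\Pi_n$, from last to first, changes this by at most $(N+1)\eps$ and leaves a number at most $p_N(A)$. Taking $A(n)=X$ shows that $|\det M|\ge2^{-k-2}v$ for small $\eps$. The entries of $M$ are at most one, so $\per M\le k!$. Theorem \ref{thm:network} gives a linkage of weight at least $(2^{-k-2}v/(e\,k!))^{\Gamma_k}$. For small $\eps$, the product $\prod_jp_N(A_j)$ is at least half of this.
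\end{proof}

The sets in Proposition \ref{prop:finite} depend on $N$. We combine them by a standard gliding hump argument.

\begin{lemma}\label{lem:hump}
Let $m$ be non-atomic. Suppose that for infinitely many $N$ there are disjoint orbit sets $A^N_j$ with $\prod_jp_N(A^N_j)\ge e^{-(r+o(1))N}$. Then there are disjoint orbit sets with $E(A_1,\dots,A_k)\le r$. Given any numbers $\eps_n>0$, one may also arrange that for each $n$ there is $N\ge n$ with $m(A_j(n)\triangle A^N_j(n))\le\eps_n$ for all $j$.
\end{lemma}

\begin{proof}
The quantity $p_N(A)$ is monotone and additive in each fibre, and continuous in the metric $m(\cdot\,\triangle\,\cdot)$. We construct $N_1<N_2<\cdots$ and disjoint sets $S^q_j(n)$, $n\le N_q$, with
\[
\prod_jp_{N_q}(S^q_j)\ge e^{-(r+1/q)N_q}.
\]
Start with $S^1=A^{N_1}$ for a large $N_1$. Given $S^q$, choose $\delta_q>0$ so that changing each of its sets by measure at most $\delta_q$ keeps at least half of this product. Require also $\delta_q\le\delta_{q-1}/2$ if $q>1$, and $\delta_q\le\eps_n$ for $n\le N_q$.

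Partition $X$ into $J$ pieces of measure at most $\delta_q/(2k)$. For $N>N_q$ and each $j$, additivity gives pieces $Z_j(0),\dots,Z_j(N_q)$ such that intersecting $A^N_j(n)$ with $Z_j(n)$, for all $n\le N_q$, keeps a fraction $J^{-N_q-1}$ of $p_N(A^N_j)$. Put $Z(n)=\bigcup_jZ_j(n)$ and
\[
S^{q+1}_j(n)=\begin{cases}(S^q_j(n)\setminus Z(n))\cup(A^N_j(n)\cap Z(n)),&n\le N_q,\\ A^N_j(n),&N_q<n\le N.\end{cases}
\]
These sets are disjoint. The loss $J^{-k(N_q+1)}$ does not depend on $N$, so a large $N=N_{q+1}$ satisfies the required bound.

All stages after the $q$th change $S^q_j(n)$ by total measure at most $\delta_q$. So the sets converge in measure, and after removing null sets the limits have the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale the $f_i$ so that $\|f_i\|_\infty\le1$. Apply Proposition \ref{prop:finite} along a sequence of times realising $\Lambda(f)$, and then Lemma \ref{lem:hump} with $r=\Gamma_k\Lambda(f)$. Add any unused points to $A_1$.
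\end{proof}

\begin{example}\label{ex:cube}
We adapt the noisy hypercube example of \cite{LOT} to moving sets. Let $X=\{\pm1\}^{k-1}\times[0,1]$ with the uniform measure. Let $L$ resample the last coordinate, and resample each sign independently with probability $1-e^{-\lambda}$. For $f=(\one,x_1,\dots,x_{k-1})$ we have $\Lambda(f)=(k-1)\lambda$.

Bonami's inequality \cite{Bo} gives $\langle u,Lv\rangle\le\|u\|_r\|v\|_r$ with $r=1+e^{-\lambda}$. By H\"older's inequality,
\[
\|\one_{A'}L\one_A\|_{L^2\to L^2}\le(m(A)m(A'))^{\frac12\tanh(\lambda/2)}.
\]
Disjoint orbit sets have $\prod_jm(A_j(n))\le k^{-k}$, so they all satisfy $E(A_1,\dots,A_k)\ge\tanh(\lambda/2)\,k\log k$. Letting $\lambda\to0$, the constant in Theorem \ref{thm:main} must be at least $\frac12\log k$.
\end{example}

\begin{remark}\label{rem:maps}
For nonsingular maps without noise, the bare existence of slowly leaking orbit sets needs no spectral hypothesis. At each time $q^2$, use Lyapunov's convexity theorem to split $X$ into $k$ parts that are equal for each of the $k$ surviving measures, and take preimages at the intermediate times. The joint escape rate is zero. Example \ref{ex:cube} shows that noise rules this out. For maps, the content of a result such as that of \cite{FS} lies in the form of the sets, which we control in Theorems \ref{thm:explicit} and \ref{thm:shift}.
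\end{remark}

\section{Oseledets spaces and applications to maps}\label{sec:oseledets}

We first express $\Lambda(f)$ through Lyapunov exponents. Assume that the base is ergodic. Let $V(\omega)\subset L^\infty$ be $k$-dimensional spaces with $\p_\omega V(\omega)=V(\base\omega)$. Suppose that they have bases which, together with their images under $\p_\omega$, are jointly measurable in $(\omega,x)$. Let $0\ge\lambda_1\ge\dots\ge\lambda_k>-\infty$ be the $L^1$ Lyapunov exponents of the restricted cocycle, counted with multiplicity.

\begin{corollary}\label{cor:osel}
For almost every $\omega^*$, every basis $f$ of $V(\omega^*)$ satisfies $\Lambda(f)=|\lambda_1+\dots+\lambda_k|$. Hence, if $m$ is non-atomic, there are $k$ disjoint orbit sets with joint escape rate at most $\Gamma_k|\lambda_1+\dots+\lambda_k|$.
\end{corollary}

\begin{proof}
By Auerbach's lemma and a measurable choice among rational changes of basis, we may take bases $f(\omega)$ for which $\|\sum_ic_if_i(\omega)\|_1$ is comparable to $|c|$, with constants depending only on $k$. By the Hahn-Banach theorem, $\vol(f(\omega))$ is then bounded above and away from zero. In these bases the cocycle is a bounded matrix cocycle $G$, and
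\[
\vol(L_{0,n}f(\omega^*))=|\det G^{(n)}(\omega^*)|\,\vol(f(\base^n\omega^*)).
\]
By Oseledets' theorem, $\frac1n\log|\det G^{(n)}|\to\sum_i\lambda_i$ almost surely.
\end{proof}

For Rychlik map cocycles that expand on average, one may take for $V$ a sum of the Oseledets spaces in $\mathrm{BV}$ given by \cite{FLQ2}. The recurrence argument of \cite[Theorem 3.3]{FS}, applied to $V$, shows that the $L^1$ and $\mathrm{BV}$ exponents agree. For a single operator with a $k$-dimensional invariant subspace of $L^\infty$, one has $\Lambda=-\sum_i\log|z_i|$, where the $z_i$ are the eigenvalues on that subspace, real or not.

\subsection{Sets defined by pushed-forward functions}

\begin{definition}
Let $f=(f_1,\dots,f_k)$ be nonnegative integrable functions, and let $A_1(n),\dots,A_k(n)$ be disjoint for each $s<n<t$. This family is \emph{explicit for $f$ with no restarts} if
\[
A_j(n)=\{L_{s,n}g_j>0\}
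\]
for fixed linear combinations $g_j$ of the $f_i$. It is \emph{explicit for $f$ with $c+c'+1$ restarts} if there is $r\in(s,t)$ such that, with $F=L_{s,r}f$:
\begin{itemize}
\item[(i)] on $(s,r)$ it is explicit for $f$ with $c$ restarts;
\item[(ii)] each $A_j(r)$ is defined by $2k$ linear inequalities in $F_1,\dots,F_k$;
\item[(iii)] on $(r,t)$ it is explicit with $c'$ restarts for a tuple whose $j$th function is $\one_{A_j(r)}$ times a linear combination of $F_1,\dots,F_k$.
\end{itemize}
\end{definition}

To include time $0$ we put $L_{-1}=I$. Define
\[
\Psi(x)=\inf_{\ell=0,1,2,\dots}(\ell+1)\log(\ell+2)\,(x+2^{-\ell}),\qquad x\ge0 .
\]
This function is continuous, increasing and concave, with $\Psi(0)=0$. As $x\to0$ it is $O\bigl(x\log\frac1x\log\log\frac1x\bigr)$.

\begin{theorem}\label{thm:explicit}
Let $f_1,\dots,f_k\in L^\infty$ satisfy $\Lambda=\Lambda(f)<\infty$. For infinitely many $N$ there is a family $A_j(n)$, $0\le n\le N$, which is explicit with $c$ restarts for $(f_1^\pm,\dots,f_k^\pm)$, for some choice of signs, and satisfies
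\[
c-\sum_j\log p_N(A_j)\le\bigl(Ck^7\Psi(\Lambda)+o(1)\bigr)N .
\]
If $m$ is non-atomic, then for any $\eps_n>0$ there are disjoint orbit sets with joint escape rate at most $Ck^7\Psi(\Lambda)$, whose fibres at time $n$ differ from those of one of these families by measure at most $\eps_n$.
\end{theorem}

In particular, restarts are rare when $\Lambda$ is small. For nonnegative $f_i\in L^1$ and $u_j\in L^\infty$, let $M=M_{s,t}(f,u)$ have entries $\int u_jL_{s,t}f_i\,dm$. Put
\[
\Theta^*_{s,t}(f,u)=\sup\ e^{-c}\prod_j\int u_{\rho(j)}L_{t-1}\one_{A_j(t-1)}\cdots\one_{A_j(s+1)}L_sf_j\,dm ,
\]
the supremum being over permutations $\rho$ and families explicit for $f$ with $c\ge0$ restarts. For $\beta\ge0$ let
\[
\Phi_\beta(M)=|\det M|^{1+\beta}(\per M)^{-\beta},
\]
with $\Phi_\beta(M)=0$ if $\per M=0$. Let $Z(T,\beta)$ be the least constant $Z\ge1$ such that $\Phi_\beta(M)\le Z\,\Theta^*$ for all $f,u$ and all sequences of at most $T$ Markov operators. It is non-increasing in $\beta$, and $Z(1,\beta)\le k!$. Put $Z_0=2^kk!$.

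\begin{lemma}\label{lem:near}
For $\gamma\ge0$ one has $Z(T,\beta+\gamma)\le\max\{Z_0,\ e^{-\gamma/(4k^3)}Z(T,\beta)\}$.
\end{lemma}

\begin{proof}
Let $\eps=1/(4k^3)$. If $|\det M|\le(1-\eps)\per M$, then $\Phi_{\beta+\gamma}\le e^{-\gamma\eps}\Phi_\beta$. Otherwise the permutations of one parity carry at most $\frac\eps2\per M$ of the weights $w(\rho)=\prod_iM_{i\rho(i)}$. Summing over the $k!/2$ permutations of the other parity,
\[
\sum_\rho\Bigl(w(\rho)-4k\sum_{i<j}w(\rho\circ(ij))\Bigr)\ge\bigl(1-\tfrac\eps2-k^3\eps\bigr)\per M\ge\tfrac12\per M .
\]
So some term is at least $\per M/k!$. Relabel and rescale the $u_j$ so that this term has $\rho=\mathrm{id}$ and $M_{jj}=1$. Then $\per M\le k!$ and $\sum_{i<j}M_{ij}M_{ji}<1/(4k)$.

By the Cauchy-Schwarz inequality, $\sum_{i\ne j}(M_{ij}M_{ji})^{1/2}<\frac12$ for each fixed $j$. Hence there are $c_{ij}>0$ with $c_{ij}c_{ji}=1$ and $\sum_{i\ne j}c_{ij}M_{ij}\le\frac12$ for each $j$. Put $g_j=f_j-\sum_{i\ne j}c_{ij}f_i$. The sets $A_j(n)=\{L_{s,n}g_j>0\}$ are disjoint.

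Now we use the positivity argument of \cite{FS}: if $h\ge0$ and $h\ge L_{s,n}g_j$, then also $\one_{A_j(n)}h\ge L_{s,n}g_j$. By induction, the $j$th factor in $\Theta^*$ is at least $\int u_jL_{s,t}g_j\,dm\ge\frac12$. So $\Theta^*\ge\per M/Z_0\ge\Phi_{\beta+\gamma}(M)/Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\mu=k^2+1$. Lemma \ref{lem:cut} in the appendix gives, for $\beta\ge\mu$,
\begin{equation}\label{eq:cut}
Z(T+T',\beta)\le K_\beta\,Z(T,\beta-\mu)\,Z(T',\beta),
\end{equation}
where $K_\beta\ge1$ and $\log K_\beta\le Ck^2(k\log k+\log(1+\beta))$. Define $\beta_0=0$ and
\[
\beta_{\ell+1}=\beta_\ell+\mu+4k^3\log(K_{\beta_\ell+\mu}Z_0).
\]
If $Z(2^\ell,\beta_\ell)\le Z_0$, then \eqref{eq:cut} gives $Z(2^{\ell+1},\beta_\ell+\mu)\le K_{\beta_\ell+\mu}Z_0^2$, and Lemma \ref{lem:near} gives $Z(2^{\ell+1},\beta_{\ell+1})\le Z_0$. So $Z(2^\ell,\beta_\ell)\le Z_0$ for all $\ell$.

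For a large absolute $C_2$, the bound $1+\beta_\ell+\mu\le C_2k^7(\ell+1)\log(\ell+2)$ implies $\beta_{\ell+1}-\beta_\ell\le C_2k^7\log(\ell+3)$. By induction, both bounds hold for all $\ell$.

Fix $\ell$ and let $\beta=\beta_\ell+\mu$. Removing blocks of length $2^\ell$ from the left with \eqref{eq:cut} gives $Z(T,\beta)\le(K_\beta Z_0)^{\lceil T/2^\ell\rceil}$. Assume $\|f_i\|_\infty\le1$ and take $g,u$ as in \eqref{eq:signs}. Add an identity operator at each end of $L_0,\dots,L_{N-1}$, so that $T=N+2$. Since $\per M\le k!$, we have $\Phi_\beta(M)\ge(|\det M|/k!)^{1+\beta}$. Therefore
\[
-\log\Theta^*\le Ck^7(\ell+1)\log(\ell+2)\Bigl(1+\log\frac{k!}{|\det M|}+T2^{-\ell}\Bigr).
\]
Minimise over $\ell$ and let $N$ run through a sequence realising $\Lambda$. Each integral in $\Theta^*$ is at most $p_N(A_j)$, which proves the first claim. The second follows from Lemma \ref{lem:hump}.
\end{proof}

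\section{Random shifts of finite type and entropy of disjoint subshifts}\label{sec:shifts}

For a finite alphabet we can bound the growth rates along all times, rather than along a subsequence. Let the base be ergodic. Let $M(\omega)$ be a measurable $d\times d$ matrix which is either always a $0$-$1$ matrix or always stochastic, and write $M^{(n)}(\omega)=M(\omega)\cdots M(\base^{n-1}\omega)$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents, counted with multiplicity. For sub-alphabets $\mathcal A(n)\subseteq[d]$ put
\[
w_n(\mathcal A)=\sum_{x_0\in\mathcal A(0),\dots,x_n\in\mathcal A(n)}\ \prod_{i<n}M_{x_ix_{i+1}}(\base^i\omega^*).
\]
In the $0$-$1$ case this counts the words of the subshift on the sub-alphabets $\mathcal A(n)$. We call $\underline h(\mathcal A)=\liminf_n\frac1n\log w_n(\mathcal A)$ its \emph{lower entropy}.

\begin{theorem}\label{thm:shift}
Let $k\le d$ and $\lambda_k>-\infty$, and put $\Lambda=\sum_{i\le k}(\lambda_1-\lambda_i)$. For almost every $\omega^*$ there are sub-alphabets $\mathcal A_1(n),\dots,\mathcal A_k(n)$, disjoint for each $n$, with
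\[
\liminf_{n\to\infty}\frac1n\sum_{j=1}^k\log w_n(\mathcal A_j)\ge k\lambda_1-\Gamma_k\Lambda .
\]
In particular $\underline h(\mathcal A_j)\ge\lambda_1-\Gamma_k\Lambda$ for every $j$. The constant does not depend on $d$.
\end{theorem}

\begin{proof}
Let $G^{(n)}=\bigwedge^kM^{(n)}$ and $\Sigma=\lambda_1+\dots+\lambda_k$. The subadditive cocycle $a(n,\omega)=\log\|G^{(n)}(\omega)\|$ is integrable, with finite asymptotic average $\Sigma$. By a theorem of Gou\"ezel and Karlsson \cite[Theorem 1.1]{GK}, for almost every $\omega^*$ there are $N_i\to\infty$ and $\delta_n\to0$ such that
\[
|a(N_i,\omega^*)-a(N_i-n,\base^n\omega^*)-n\Sigma|\le n\delta_n\quad\text{for all }n\le N_i .
\]
Let $\eta_i$ be a unit column vector at which $G^{(N_i)}(\omega^*)$ attains its norm. By a diagonal argument, the vectors $G^{(N_i-n)}(\base^n\omega^*)\eta_i/\|G^{(N_i)}(\omega^*)\|$ converge along a subsequence for every $n$. The limits $\xi_n$ satisfy
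\[
|\xi_0|=1,\qquad|\xi_n|\le e^{-n\Sigma+n\delta_n},\qquad\xi_n=G^{(n'-n)}(\base^n\omega^*)\xi_{n'}\quad(n<n').
\]
Their coordinates are indexed by the $k$-element subsets of $[d]$.

Put $n_q=q^2$ and $W_q=M^{(n_{q+1}-n_q)}(\base^{n_q}\omega^*)$. Choose $S_0$ with $\xi_0(S_0)\ne0$. Given $S_q$, choose $S_{q+1}$ to give the largest term, in absolute value, of
\[
\xi_{n_q}(S_q)=\sum_S\det W_q[S_q,S]\,\xi_{n_{q+1}}(S).
\]
Write $M_q=W_q[S_q,S_{q+1}]$. Each step loses at most a factor $\binom dk$, so
\begin{equation}\label{eq:dets}
\sum_{q<Q}\log|\det M_q|\ge(\Sigma-o(1))\,n_Q .
\end{equation}

To bound the permanents, let $b(n,\omega)=\log\|M^{(n)}(\omega)\|$, using the maximal row sum norm. Almost surely $0\le b(n,\omega)\le n\log d$. Fix $p$. Split each $W_q$ into blocks of length $p$ and average over the $p$ offsets. This gives
\[
\sum_{q<Q}\log\|W_q\|\le\frac1p\sum_{i<n_Q}b(p,\base^i\omega^*)+2pQ\log d .
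\]
Apply Birkhoff's theorem and let $p\to\infty$. As $\per M_q\le\|W_q\|^k$, we obtain
\begin{equation}\label{eq:pers}
\sum_{q<Q}\log\per M_q\le(k\lambda_1+o(1))\,n_Q .
\end{equation}

Apply Theorem \ref{thm:network} to the network from $S_q$ at time $n_q$ to $S_{q+1}$ at time $n_{q+1}$. Join the linkages, using the points of $S_q$ as one-letter alphabets at time $n_q$. By \eqref{eq:dets} and \eqref{eq:pers},
\[
\frac1{n_Q}\sum_j\log w_{n_Q}(\mathcal A_j)\ge\Gamma_k\Sigma-(\Gamma_k-1)k\lambda_1-o(1)=k\lambda_1-\Gamma_k\Lambda-o(1).
\]
Intermediate times follow from $w_{n'}\le d^{\,n'-n}w_n$ for $n<n'$, since $n_{Q+1}-n_Q=o(n_Q)$. The last assertion holds because each $w_n(\mathcal A_j)$ is at most $e^{(\lambda_1+o(1))n}$.
\end{proof}

The stochastic case covers piecewise affine map cocycles with a common Markov partition, such as those of \cite{FLQ1} and \cite[Example 3.6]{FS}. There $\lambda_1=0$, and we obtain $k$ disjoint orbit sets which are \emph{unions of partition intervals}, with joint escape rate at most $\Gamma_k|\lambda_2+\dots+\lambda_k|$.

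Our last example shows that a single set may have to bear the whole sum of the exponents.

\begin{example}
Let $k\ge3$, with alphabet $\{0,1,\dots,k-1\}$. Choose a positive stochastic matrix $S$ on $\{1,\dots,k-1\}$ with characteristic polynomial $(z-1)z^{k-2}$ and nonzero $(1,1)$ cofactor. To obtain one, add to the uniform matrix a small generic operator that kills $\one$ and acts on $\one^\perp$ as one nilpotent Jordan block. Fix $0<\eta<S_{11}$. Let $S'$ be $S$ with its first row $S_1$ replaced by $(S_1-\eta e_1)/(1-\eta)$. Then $S'$ is stochastic and invertible. Repeat three steps periodically, leaving unmentioned states fixed:
\begin{itemize}
\item[(1)] move $1$ to $0$ with probability $\eta$;
\item[(2)] apply $S'$;
\item[(3)] move $0$ to $1$ with probability $1-\delta$.
\end{itemize}
The characteristic polynomial of the product is affine in $\delta$ and equals $(z-1)z^{k-1}$ at $\delta=0$. Its constant term is a nonzero multiple of $\delta$. So as $\delta\to0$, all eigenvalues other than $1$ have modulus comparable to $\delta^{1/(k-1)}$, and $|\lambda_i|\sim\log(1/\delta)/(3(k-1))$ for $2\le i\le k$.

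Any $k$ disjoint surviving sub-alphabets are singletons, and they move by permutations supported on positive entries. Every such permutation fixes $0$. So one of them has escape rate $\frac13\log(1/\delta)\sim\Lambda\sim(k-1)|\lambda_k|$.
\end{example}

\appendix
\section{The cost of a restart}

We use the notation of Section \ref{sec:oseledets}. The proof is a Whitney decomposition of the nonsingular matrices.

\begin{lemma}\label{lem:cut}
Inequality \eqref{eq:cut} holds for all $\beta\ge\mu=k^2+1$.
\end{lemma}

\begin{proof}
Intervals of length at most $T$ are covered by monotonicity in $\beta$. So let $r=s+T<t\le r+T'$, and let $M=M_{s,t}(f,u)$ be nonsingular. By duality for the assignment problem, we may rescale the $f_i$ so that some permutation picks a largest entry from each column of $M$. Then $\prod_j\sum_iM_{ij}\le k^k\per M$. Put $F=L_{s,r}f$, $|F|=\sum_iF_i$ and $H=k!\,k^22^k$.

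Consider half-open dyadic cubes $Q\subset\R^{k\times k}$ with side $h\le1$ and lowest corner $V_0\in[0,1]^{k\times k}$. Call $Q$ \emph{fine} if $4(1+\beta)Hh\le|\det V_0|$. Then $kh\le1$. On the box $\hat Q=V_0+[0,kh]^{k\times k}$, the determinant and permanent stay within $Hh$ of their values at $V_0$. So $\Phi_{\beta-\mu}$ varies by a factor at most $5$ on $\hat Q$. The maximal fine cubes are disjoint and cover the nonsingular matrices in $[0,1]^{k\times k}$. The parent of a maximal fine cube is not fine, so $|\det|\le10(1+\beta)Hh$ on $\hat Q$.

Write a maximal fine cube by columns as $Q_1\times\dots\times Q_k$, and let $B_l=\{|F|>0,\ F/|F|\in Q_l\}$. The $B_l$ are disjoint because $\det V_0\ne0$, and each is defined by $2k$ linear inequalities in $F$. On $B_l$ we have $F=|F|(v+h\xi)$, where $v$ is the corner of $Q_l$ and $\xi\in[0,1)^k$. Thus
\[
F\one_{B_l}=\one_{B_l}|F|\Bigl(1-\sum_i\frac{\xi_i}k\Bigr)\,v+\sum_i\one_{B_l}|F|\frac{\xi_i}k\,(v+khe_i).
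\]
The $k+1$ scalar coefficients are nonnegative and sum to $|F|\one_{B_l}$. Each is $\one_{B_l}$ times a linear combination of the $F_i$.

Let $\iota$ range over all choices of a maximal fine cube together with one of these $k+1$ terms for each $l$. The chosen vectors form a matrix $V_\iota\in\hat Q$, and the chosen coefficients form a tuple $g_\iota$. Let $a_\iota,\bar a_\iota$ be the absolute determinant and the permanent of $V_\iota$. Let $b_\iota,\bar b_\iota$ be those of $N_\iota=M_{r,t}(g_\iota,u)$.

The identities \eqref{eq:CB} hold with integrals over $X^k$ and $U_j=L_{r,t}^*u_j$. The sets $\prod_lB_l$ are disjoint and cover the tuples with $\det[F_i(x_l)]\ne0$. Expanding multilinearly on each of them gives
\[
k!\,|\det M|\le\sum a_\iota b_\iota,\qquad\sum\bar a_\iota\bar b_\iota\le k!\per M,
\]
\[
\sum\bar b_\iota\le k!\prod_j\sum_iM_{ij}\le k!\,k^k\per M .
\]
There are at most $2^{(n+1)k^2}$ cubes of side $2^{-n}$, so
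\[
\sum a_\iota^\mu\le\Delta:=(k+1)^k\bigl(20(1+\beta)H\bigr)^\mu .
\]
Let $Y=\sup_\iota\Phi_{\beta-\mu}(V_\iota)\Phi_\beta(N_\iota)$. Then $(a_\iota b_\iota)^{1+\beta}\le Y\,a_\iota^\mu\,(\bar a_\iota\bar b_\iota)^{\beta-\mu}\,\bar b_\iota^{\,\mu}$. H\"older's inequality with weights $1$, $\beta-\mu$ and $\mu$ gives
\begin{equation}\label{eq:holder}
\Phi_\beta(M)\le\Delta\,k^{k\mu}\,Y .
\end{equation}

Fix $\iota$ and write $g=g_\iota$. Take a family on $(r,t)$, explicit for $g$ with $c'$ restarts, and a permutation. Write the corresponding integrals in $\Theta^*_{r,t}(g,u)$ as $w_l=\int\psi_lg_l\,dm$ with $0\le\psi_l\in L^\infty$, and assume that they are positive. Put $u'_l=\psi_lg_l/|F|$ on $B_l$ and $u'_l=0$ elsewhere, so that $u'_l\le\psi_l\one_{B_l}$.

The $l$th column of $M_{s,r}(f,u')$ is $w_l$ times an average of $F/|F|$ over $B_l$. The matrix of these averages lies in $\hat Q$. Hence
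\[
\Phi_{\beta-\mu}(V_\iota)\prod_lw_l\le5\,\Phi_{\beta-\mu}(M_{s,r}(f,u'))\le5\,Z(T,\beta-\mu)\,\Theta^*_{s,r}(f,u').
\]
Joining a family on $(s,r)$ to the given one through the sets $B_l$ adds one restart. So $\Theta^*_{s,r}(f,u')\le e^{c'+1}\Theta^*_{s,t}(f,u)$. Multiply by $e^{-c'}$ and take the supremum over families on $(r,t)$, and then over $\iota$. This gives
\[
Y\le5e\,Z(T,\beta-\mu)\,Z(T',\beta)\,\Theta^*_{s,t}(f,u).
\]
Together with \eqref{eq:holder}, this proves \eqref{eq:cut} with $K_\beta=5e\Delta k^{k\mu}$.
\end{proof}

\end{document}
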